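\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\wP}{\widetilde P}
\newcommand{\wU}{\widetilde U}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title{\bf Damped oscillatory integral operators with smooth phases and their Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phong and Stein proved that a one-dimensional oscillatory integral operator with real-analytic phase $S$ regains the $L^2$ decay $|\lambda|^{-1/2}$ when it is damped by $|S''_{xy}|^{1/2}$. We determine which Taylor series guarantee this estimate for $C^\infty$ phases. It holds if the Newton polygon of $S''_{xy}$ meets both coordinate axes. For every other Taylor series, some phase with that series violates it. As an application, we find the Schatten $p$-norms of the undamped operator up to constants, for $2\le p<\infty$.
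\end{abstract}

\section{Introduction}

We study the damped oscillatory integral operators
\begin{equation}\label{Wz}
W_zf(x)=\int e^{i\lambda S(x,y)}|H(x,y)|^z\varphi(x,y)f(y)\,dy,\qquad H=S''_{xy},
\end{equation}
where $S$ is a real $C^\infty$ function near the origin of $\mathbb R^2$ and $\varphi$ is a cut-off function. Without loss of generality $\lambda>0$. If $H$ does not vanish, the undamped operator has $L^2$ norm $O(\lambda^{-1/2})$ by H\"ormander \cite{Ho}. The question is whether the factor $|H|^{1/2}$ restores this decay when $H$ has zeros. The example $S=x^2y$ shows that no smaller power can do so in general.

Damping by curvature goes back to Sogge--Stein \cite{SS}. For real-analytic phases, Phong--Stein determined the decay of the undamped operator in \cite{PS97}, and proved the damping estimate at the critical exponent $1/2$ in \cite{PS98}. The first of these theorems was extended to $C^\infty$ phases by Rychkov \cite{Ry} and Greenblatt \cite{Gr}. For related work under smooth finite type hypotheses, see Seeger \cite{Se} and Comech \cite{Co}. For uniform estimates with polynomial phases, see Phong--Stein--Sturm \cite{PSS} and Shi \cite{Sh}. To our knowledge, the critical damping theorem has not been extended to general smooth phases of finite type. The zero set of a smooth Hessian may have infinitely many components and singular points, none of which is visible in its Taylor series.

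Call a function \emph{flat} at a point if all its derivatives vanish there. Our main result is the following.

\begin{theorem}\label{main}
Assume that neither $H(\cdot,0)$ nor $H(0,\cdot)$ is flat at $0$. If $\varphi\in C^2$ is supported in a sufficiently small neighborhood of the origin, then
\begin{equation}\label{damp}
\|W_zf\|_{L^2}\le C(1+|z|)^2\lambda^{-1/2}\|f\|_{L^2},\qquad \operatorname{Re}z=\tfrac12 .
\end{equation}
\end{theorem}

The hypothesis says that the Newton polygon of $H$ meets both axes. No weaker condition on the Taylor series suffices.

\begin{theorem}\label{sharp}
For every smooth phase and every $\varphi\in C^2_c$ we have $\|W_{1/2}\|=O_\epsilon(\lambda^{-1/2+\epsilon})$ as $\lambda\to\infty$, for all $\epsilon>0$.

Conversely, let $S_0$ be a smooth phase whose Hessian is flat at the origin along one of the axes. Let $\Theta(\lambda)>0$ be $O_\epsilon(\lambda^\epsilon)$ for every $\epsilon>0$. Then there is a smooth phase $S$, with the same Taylor series as $S_0$, such that
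\[
\limsup_{\lambda\to\infty}\lambda^{1/2}\|W_{1/2}\|/\Theta(\lambda)=\infty\qquad\text{whenever }\varphi(0,0)\ne0 .
\]
\end{theorem}

In particular, \eqref{damp} can fail for a one-sided fold, that is, when $\partial_yH(0,0)\neq0$. We do not characterize the individual phases that satisfy \eqref{damp} when the hypothesis of Theorem \ref{main} fails.

Theorem \ref{main} follows from a uniform statement. Put $Q=[0,1]^2$ and $Q^*=[-1,2]^2$.

\begin{defn}
Let $d\ge2$ and $M\ge1$. A smooth real phase on $Q^*$ belongs to $\cF(d,M)$ if
\[
H=UP=\wU\wP
\]
for smooth real functions with the following properties. The function $P$ is a polynomial of degree at most $d$ in $y$, and $\wP$ is a polynomial of degree at most $d$ in $x$. The functions $U^{\pm1}$ and $\wU^{\pm1}$ have $C^{2d+2}(Q^*)$ norms at most $M$.
\end{defn}

No bounds are imposed on the coefficients of $P$ and $\wP$, which may vanish to infinite order and change sign infinitely often.

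\begin{theorem}\label{uniform}
If $S\in\cF(d,M)$ and the kernel in \eqref{Wz} is restricted to $Q$, then \eqref{damp} holds with $C=C(d,M)\|\varphi\|_{C^2(Q)}$.
\end{theorem}

The same method describes the singular values of the undamped operator $T_\lambda$, whose kernel is $e^{i\lambda S}1_Q$. All rectangles in this paper are parallel to the axes, and $\|H\|_R=\sup_R|H|$. For $\zeta\in Q$ define
\[
\mu_\lambda(\zeta)=\sup\big\{|R|:\ \zeta\in R\subset Q,\ \lambda|R|\,\|H\|_R\le1\big\}.
\]
Let $\fS^p$ be the Schatten class of operators whose singular values lie in $\ell^p$.

\begin{theorem}\label{schatten}
For $S\in\cF(d,M)$, $\lambda>0$ and $2\le p<\infty$,
\[
\|T_\lambda\|_{\fS^p}\approx\Big(\int_Q\mu_\lambda^{p/2-1}\Big)^{1/p},
\]
with constants depending only on $d$ and $M$.
\end{theorem}

Unlike the operator norm, these norms are not determined by the Newton polygon. For instance, $\|T_\lambda\|_{\fS^p}=O(\lambda^{1/p-1/2})$ holds exactly for $p<2+2/m$ if $H=(x-y)^m$, and exactly for $p<2+4/m$ if $H=x^m+y^m$.

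Let us describe the proof of Theorem \ref{uniform}, which uses no resolution of singularities. We cut $\{H\neq0\}$ into dyadic rectangles on which $H$ is essentially constant, and attach each rectangle to one of boundedly many curves. These curves are real parts of roots, and on the scale of a rectangle they are only known to be H\"older continuous. Each curve determines a modulation. Once it is removed, the operator on a rectangle acts essentially on a single dyadic martingale difference, and the errors satisfy a Carleson packing condition. Removing a common modulation from a family of pieces is familiar from Fefferman's treatment of trees \cite{Fe}. The combination of martingale differences with a Carleson condition is the usual scheme for square function estimates; compare \cite{CJ}. The counterexample in Theorem \ref{sharp} adapts the flat oscillating perturbation of Sj\"olin \cite{Sj}.

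Section 2 constructs the local scales and the curves. The decomposition is studied in Section 3 and the $L^2$ estimates are proved in Section 4. Theorems \ref{main}--\ref{uniform} are deduced in Section 5, and Theorem \ref{schatten} in Section 6. Implicit constants in $\lesssim$ and $\approx$ depend only on $d$ and $M$ unless we say otherwise. The mean of $f$ over $J$ is written $\langle f\rangle_J$.

\section{Preliminaries}

In Sections 2--4 we fix $S\in\cF(d,M)$.

\begin{lemma}\label{poly}
Let $R=I\times J\subset Q^*$.
\begin{enumerate}
\item[(i)] For $F\in\{H,P,\wP\}$ and $a,b\le d+1$,
\begin{equation}\label{markov}
\|\partial_x^a\partial_y^bF\|_R\lesssim|I|^{-a}|J|^{-b}\|H\|_R .
\end{equation}
\item[(ii)] For $x\in I$ and a set $E\subset J$ of positive measure,
\begin{equation}\label{remez}
\sup_J|H(x,\cdot)|\lesssim(|J|/|E|)^d\sup_E|H(x,\cdot)| .
\end{equation}
The function $H(x,\cdot)$ has at most $d$ zeros unless it vanishes identically. Both statements also hold with the variables interchanged.
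\end{enumerate}
\end{lemma}

\begin{proof}
Apply Markov's inequality in $x$ to $\wP$, and Leibniz's rule to $P=(\wU/U)\wP$. This gives \eqref{markov} for $F=P$ and $b=0$. Since $\partial_x^aP$ is a polynomial in $y$, Markov's inequality in $y$ gives all $b$. Leibniz's rule then gives the cases $F=H$ and $F=\wP$. Part (ii) follows from the Remez inequality for $P$ and $\wP$.
\end{proof}

For $\zeta=(x,y)\in Q$ with $H(\zeta)\ne0$, define $\rho_1=\rho_1(\zeta)$ and then $\rho_2=\rho_2(\zeta)$ by
\[
\frac1{\rho_1}=1+\sum_{a=1}^d\Big|\frac{\partial_x^aP(\zeta)}{P(\zeta)}\Big|^{1/a},\qquad
\frac1{\rho_2}=1+\sum_{a=0}^d\sum_{b=1}^d\Big|\frac{\rho_1^a\,\partial_x^a\partial_y^bP(\zeta)}{P(\zeta)}\Big|^{1/b}.
\]
Let $R(\zeta,t)$ be the rectangle with center $\zeta$ and half-sides $t\rho_1$, $t\rho_2$. Put
\[
p_{ab}(\zeta')=\rho_1^a\rho_2^b\,\partial_x^a\partial_y^bP(\zeta')/P(\zeta).
\]
Then
\begin{equation}\label{norm}
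\rho_1+\sum_{a=1}^d|p_{a0}(\zeta)|^{1/a}=1,\qquad
\rho_2+\sum_{a=0}^d\sum_{b=1}^d|p_{ab}(\zeta)|^{1/b}=1 .
\end{equation}

\begin{lemma}\label{scales}
There is a constant $c_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $\|H\|_{R(\zeta,1)}\lesssim|H(\zeta)|$.
\item[(ii)] On $R(\zeta,c_0)$ the ratio $H/H(\zeta)$ lies in $[\frac12,2]$. So do the ratios $\rho_i(\cdot)/\rho_i(\zeta)$ on $R(\zeta,c_0)\cap Q$.
\item[(iii)] If $\zeta\in I\times J\subset Q$ and $|I|\ge t\rho_1$, then
\[
\|H\|_{I\times J}\gtrsim_t|H(\zeta)|\,|J|/\rho_2 .
\]
The same holds with the variables interchanged.
\item[(iv)] Let $0<r\le1$. If $\wP(\cdot,y)$ has no complex root within distance $r$ of $x$, then $\rho_1\gtrsim r$. If no nonzero polynomial $\partial_x^aP(x,\cdot)$, $0\le a\le d$, has a root within distance $r$ of $y$, then $\rho_2\gtrsim r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{norm}, $|p_{ab}(\zeta)|\le1$ for $a,b\le d$. Taylor's formula in $y$ is exact for $\partial_x^aP$, so
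\[
|\partial_x^aP(x,y')|\lesssim\rho_1^{-a}|P(\zeta)|\qquad(a\le d,\ |y'-y|\le\rho_2).
\]
By Leibniz's rule the same bound holds for $\wP$. Taylor's formula in $x$ is exact for $\wP$, and (i) follows.

By (i) and \eqref{markov}, the functions $H/H(\zeta)$ and $p_{ab}$ vary by $O(c_0)$ on $R(\zeta,c_0)$. Substitute this in the definitions of $\rho_1(\zeta')$ and $\rho_2(\zeta')$ and compare with \eqref{norm}. This gives (ii) for small $c_0$.

Part (iii) is trivial if $|J|\le\rho_2$ or $\rho_2\ge\frac12$. Otherwise \eqref{norm} gives $|p_{ab}(\zeta)|\gtrsim1$ for some pair with $b\ge1$. Then \eqref{markov} yields
\[
|H(\zeta)|\lesssim t^{-a}(\rho_2/|J|)^b\|H\|_{I\times J}.
\]
For the interchanged statement use the coefficients $p_{a0}$ in the same way.

Finally, a polynomial $q$ of degree at most $d$ with no root within distance $r$ of $w$ satisfies $|q^{(b)}(w)|\le(d/r)^b|q(w)|$. Together with Leibniz's rule and $|p_{a0}(\zeta)|\le1$, this proves (iv).
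\end{proof}

The next lemma provides the curves mentioned in the introduction.

\begin{lemma}\label{curves}
There are sets $\Gamma_1,\Gamma_2$, each consisting of $O(1)$ Borel functions $[0,1]\to[0,1]$, and a constant $0<c_1\le c_0$, with the following property. For every $\zeta=(x,y)\in Q$ with $H(\zeta)\neq0$ there is $\gamma\in\Gamma_1$ such that
\begin{equation}\label{holder}
|\gamma(y')-x|\lesssim\rho_1,\qquad
|\gamma(y')-\gamma(y'')|\lesssim\rho_1\big(|y'-y''|/\rho_2\big)^{1/d}
\end{equation}
for all $y',y''\in[0,1]$ within $c_1\rho_2$ of $y$. The same holds for some member of $\Gamma_2$ with the variables interchanged.
\end{lemma}

\begin{proof}
We begin with $\Gamma_2$. Fix $0\le a\le d$. Where $\partial_x^aP(x,\cdot)\not\equiv0$, its roots form a continuous unordered $d$-tuple in the Riemann sphere, missing roots being placed at $\infty$. On each interval of such $x$ the tuple can be represented by $d$ continuous branches. This is \cite[Theorem II.5.2]{Ka}, applied locally after a M\"obius transformation and continued along the interval. Replace each branch by the point of $[0,1]$ nearest to it, and by $0$ where the branch is infinite or undefined. Let $\Gamma_2$ consist of these $d(d+1)$ functions and the zero function.

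If $\rho_2\ge\frac12$, the zero function works. Otherwise choose $a$ and $b\ge1$ with $|p_{ab}(\zeta)|\gtrsim1$, and put
\[
q_{x'}(w)=\rho_1^a\,\partial_x^aP(x',y+\rho_2w)/P(\zeta).
\]
The coefficients of $q_{x'}$ are $O(1)$, and are Lipschitz in $x'$ with constant $O(1/\rho_1)$. For $|x'-x|\le c_1\rho_1$ the coefficient of $w^b$ has modulus $\gtrsim1$. Hence $q_x$ has a root with $|w|\le C_1$. Let $w(x')$ be the branch through this root.

Factoring $q_{x'}$ shows that, for $|w|\le2C_1$,
\[
|q_{x'}(w)|\gtrsim\prod_i\min(1,|w-w_i|),
\]
where the $w_i$ are its roots. So for small $\epsilon$ every connected subset of $\{|w|\le2C_1:|q_{x'}(w)|\le\epsilon\}$ has diameter $O(\epsilon^{1/d})$. As long as the branch stays in $\{|w|\le2C_1\}$, we have $|q_{x'}(w(x''))|\lesssim|x'-x''|/\rho_1$. Therefore
\[
|w(x')-w(x'')|\lesssim\big(|x'-x''|/\rho_1\big)^{1/d}.
\]
Taking $x'=x$ and $c_1$ small shows that the branch does stay in that disc. Projection onto $[0,1]$ does not increase distances, so the required estimates follow.

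For $\Gamma_1$ use the roots of $\wP(\cdot,y)$ and the polynomials $\wP(x+\rho_1w,y')/\wP(\zeta)$. Leibniz's rule gives
\[
\rho_1^a\,\partial_x^a\wP(\zeta)/\wP(\zeta)=p_{a0}(\zeta)+O(\rho_1).
\]
By \eqref{norm}, either $\rho_1\gtrsim1$ or some nonconstant coefficient has modulus $\gtrsim1$. The rest of the proof is unchanged.
\end{proof}

We also use the dyadic Carleson embedding theorem. If a family of dyadic intervals $J_\nu$, with repetitions allowed, satisfies $\sum_{J_\nu\subset J}|J_\nu|\le A|J|$ for all dyadic $J$, then
\begin{equation}\label{embed}
\sum_\nu|J_\nu|\,\langle|f|\rangle_{J_\nu}^2\le4A\|f\|_{L^2}^2 .
\end{equation}

\section{A Decomposition into Dyadic Rectangles}

Let $0<\kappa\le c_1/8$ be a constant, to be fixed in Lemma \ref{overlap}. For each $\zeta\in[0,1)^2$ with $H(\zeta)\ne0$, take the half-open dyadic rectangle containing $\zeta$ whose sides lie in $(\kappa\rho_i/2,\kappa\rho_i]$, $i=1,2$. By Lemma \ref{scales}(ii), two such rectangles that meet have corresponding sides within a factor $8$.

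Enumerate these rectangles and remove from each the earlier ones. What remains of a rectangle is a union of some of its $64$ congruent dyadic subrectangles. We obtain a partition $\cW$ of $\{H\ne0\}\cap[0,1)^2$ into dyadic rectangles $W=I_W\times J_W$ such that
\[
\kappa\rho_1/32\le|I_W|\le2\kappa\rho_1,\qquad \kappa\rho_2/32\le|J_W|\le2\kappa\rho_2\qquad\text{at every point of }W.
\]

Choose $\zeta_W\in W$, and let $\gamma_W\in\Gamma_1$ be the curve that Lemma \ref{curves} assigns to $\zeta_W$. Put
\[
h_W=|H(\zeta_W)|,\qquad \beta_W=\lambda h_W|I_W|,\qquad \Lambda_W=\lambda h_W|W|,
\]
and define
\[
\Omega_W(x,y)=\int_{\gamma_W(y)}^xH(u,y)\,du,\qquad(x,y)\in W.
\]
We drop the subscript $W$ when it is clear, and evaluate $\rho_1,\rho_2$ at $\zeta_W$. The concentric triple $3W$ lies in $R(\zeta_W,c_0)$. So $H$ has constant sign on $3W$, and $|H|\approx h$ there.

By Lemmas \ref{poly} and \ref{scales}(i), we have $|H|\lesssim h$ and $|\partial_yH|\lesssim h/\rho_2$ on any fixed horizontal dilate of $R(\zeta_W,1)$, intersected with $Q^*$. With \eqref{holder}, this gives for points of $W$
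\begin{equation}\label{Omega}
|\Omega|\lesssim h\rho_1,\qquad
|\Omega(x,y)-\Omega(x',y')|\lesssim h\rho_1\Big[\frac{|x-x'|}{\rho_1}+\Big(\frac{|y-y'|}{\rho_2}\Big)^{1/d}\Big].
\end{equation}
The constants here do not depend on $\kappa$. We call $W$ \emph{regular} if $|\Omega_W|\ge\kappa h\rho_1$ throughout $W$.

\begin{lemma}\label{overlap}
If $\kappa$ is small enough, the following hold for each $\gamma\in\Gamma_1$ and $y\in[0,1)$. Consider the rectangles $W$ with $\gamma_W=\gamma$ and $y\in J_W$.
\begin{enumerate}
\item[(i)] If two of them satisfy $|I_W|\le|I_{W'}|$, then $\beta_W/\beta_{W'}\lesssim|I_W|/|I_{W'}|$.
\item[(ii)] For each $s>0$, only $O(1)$ of them satisfy $s\le\beta_W<2s$.
\item[(iii)] Only $O(1)$ of them are not regular.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\kappa$, the intervals $I_W$ are disjoint, and each lies within $O(|I_W|)$ of $\gamma(y)$. So only $O(1)$ of them have a given length. In the situation of (i), $I_W$ lies in a bounded dilate of $I_{W'}$, and \eqref{remez} gives $h_W\lesssim h_{W'}$. This proves (i). By (i), comparable values of $\beta$ force comparable widths, which proves (ii).

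For (iii), let $W$ be irregular and take $x\in I_W$. By \eqref{Omega},
\begin{equation}\label{small}
|\Omega(x,y)|\lesssim\kappa^{1/d}h\rho_1 .
\end{equation}
Put $t=|x-\gamma(y)|$, so that $t\lesssim\rho_1$. If $t\le c_0\rho_1(x,y)$, then $\rho_1\approx\rho_1(\gamma(y),y)$ by Lemma \ref{scales}(ii).

Suppose instead that $t>c_0\rho_1(x,y)$. On the segment from $\gamma(y)$ to $x$ we have $|H|\lesssim h$, and $|H|\gtrsim h$ on its last portion, of length $c_0\rho_1(x,y)$. If $H(\cdot,y)$ had no zero on this segment at distance at least $\eta t$ from $\gamma(y)$, we would get
\[
|\Omega(x,y)|\ge(c-C\eta)h\rho_1,
\]
with $c,C$ independent of $\kappa$. Choose $\eta=c/(2C)$, and then $\kappa$ so small that this contradicts \eqref{small}. It follows that $\rho_1\approx t\approx|w-\gamma(y)|$ for one of the at most $d$ zeros $w$ of $H(\cdot,y)$.

Thus an irregular rectangle has one of $O(1)$ possible widths, and (iii) follows.
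\end{proof}

From now on $\kappa$ is fixed, so $|I_W|\approx\rho_1$ and $|J_W|\approx\rho_2$. A horizontal line can meet many rectangles with comparable values of $\Lambda_W$. The next lemma shows that this does not happen on average.

\begin{lemma}\label{pack}
For every $s>0$ and every dyadic interval $J_0$,
\[
\sum_{W:\ s\le\Lambda_W<2s,\ J_W\subset J_0}|J_W|\lesssim|J_0| .
\]
\end{lemma}

\begin{proof}
We may restrict the sum to rectangles with a given curve $\gamma$. By passing to the maximal intervals $J_W$, we may also assume that $J_0=J_{W_0}$ for a rectangle $W_0$ in the sum.

Fix a dyadic number $K\ge1$, and consider the rectangles in the sum with $|J_W|=|J_0|/K$. They have $\beta_W\approx K\beta_{W_0}$. By Lemma \ref{overlap}(ii), their intervals $J_W$ have bounded overlap. Let $E$ be the union of these intervals. It suffices to prove $|E|\lesssim K^{-1/d}|J_0|$ and to sum over $K$.

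By Lemma \ref{overlap}(i), each of these rectangles has $|I_{W_0}|\lesssim|I_W|$. Both intervals are close to the same point of the curve, so $I_{W_0}$ lies in a bounded dilate of $I_W$.

Let $W_1$ be one of these rectangles of least width. Then $I_{W_1}$ lies in a bounded dilate of every $I_W$. Also $h_W\lesssim h_{W_1}$, because $\beta_W\approx\beta_{W_1}$. By \eqref{remez} in $x$, we get $|H|\lesssim h_{W_1}$ on $I_{W_1}\times E$. Now Lemma \ref{scales}(iii) and \eqref{remez} in $y$ give
\[
Kh_{W_1}\lesssim\|H\|_{I_{W_1}\times J_0}\lesssim(|J_0|/|E|)^d\,h_{W_1},
\]
as required.
\end{proof}

\begin{remark}\label{sym}
The definition of $\rho_1,\rho_2$ is not symmetric, but Lemma \ref{poly}, Lemma \ref{scales}(i)--(iii) and Lemma \ref{curves} are. Hence everything in this section also holds for the same partition with the variables interchanged. One then uses $\Gamma_2$, the quantity $\lambda h_W|J_W|$, and the corresponding notion of regularity. We take $\kappa$ small enough for both versions.
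\end{remark}

\section{$L^2$ Estimates for the Damped Pieces}

Given amplitudes $a_W$, let $T_W$ be the operator with kernel $e^{i\lambda S}a_W1_W$. We shall prove the following unconditional estimate.

\begin{theorem}\label{uncond}
Let $\sigma>0$. Assume that, on $W=I\times J$,
\begin{align}
|I|^i|J|^j|\partial_x^i\partial_y^ja_W|&\le h_W^{1/2}\quad(i,j\in\{0,1\})&&\text{if }\Lambda_W\ge1,\label{amp1}\\
|a_W|&\le h_W^{1/2}\Lambda_W^{\sigma-1/2}&&\text{if }\Lambda_W<1.\label{amp2}
\end{align}
Then
\[
\sum_{W\in\cW}|\langle T_Wf,g\rangle|\lesssim_\sigma\lambda^{-1/2}\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{theorem}

We start with a form of H\"ormander's estimate \cite{Ho} in which the amplitude may be rough in one variable.

\begin{lemma}\label{nondeg}
Let $b$ be measurable on $W$ and $C^1$ in $x$, with $|b|+|I||\partial_xb|\le1$. Then the operator with kernel $e^{i\lambda S}b1_W$ has norm $\lesssim(\lambda h)^{-1/2}$.
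\end{lemma}

\begin{proof}
If $x_0$ is the left endpoint of $I$, then
\[
b(x,y)=b(x_0,y)+\int_I1_{\{x>u\}}\,\partial_xb(u,y)\,du .
\]
This is a superposition of products of bounded functions of one variable. So it suffices to treat the kernel $e^{i\lambda S}1_I(x)\chi(y)$, where $\chi$ is a smooth bump function adapted to $3J$ and equal to $1$ on $J$.

For $x,x'\in I$, the $y$-derivative of $S(x,y)-S(x',y)$ equals $\int_{x'}^xH(u,y)\,du$. On $3J$ its modulus is $\approx h|x-x'|$. By \eqref{markov}, its $k$th derivative is $O(h|x-x'||J|^{-k})$ for $k\le2$. Two integrations by parts bound the kernel of $TT^*$ by
\[
C|J|\,(1+\lambda h|J||x-x'|)^{-2}.
\]
Schur's test completes the proof.
\end{proof}

For $\gamma\in\Gamma_1$ define the Lipschitz function
\[
\psi_\gamma(y)=\lambda\int_0^y(\partial_yS)(\gamma(v),v)\,dv .
\]
It depends on $W$ only through the curve $\gamma=\gamma_W$. The phase $\Phi=\lambda S-\psi_\gamma$ satisfies
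\begin{equation}\label{Phi}
\partial_y\Phi=\lambda\Omega_W\quad\text{a.e. on }W,\qquad
\lambda|\Omega_W|+\lambda|I||\partial_x\Omega_W|\lesssim\beta .
\end{equation}
If $W$ is regular, we also have $\lambda|\Omega_W|\gtrsim\beta$. The next lemma says that $T_We^{-i\psi_\gamma}$ then sees only the scale $1/\beta$. Put $\delta=1/(8d)$.

\begin{lemma}\label{highlow}
Assume $\Lambda_W\ge1$ and \eqref{amp1}. Let $\ell\le|J|$ be dyadic, and let $F\in L^2(J)$.
\begin{enumerate}
\item[(i)] If $F$ has mean zero on each dyadic interval of length $\ell$, then
\[
\|T_W(e^{-i\psi_\gamma}F)\|_{L^2}\lesssim\lambda^{-1/2}\min(1,\beta\ell)\,\|F\|_{L^2}.
\]
\item[(ii)] If $W$ is regular and $F$ is constant on each dyadic interval of length $\ell$, then
\[
\|T_W(e^{-i\psi_\gamma}F)\|_{L^2}\lesssim\lambda^{-1/2}\min\big(1,(\beta\ell)^{-\delta}\big)\|F\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a_W$. Lemma \ref{nondeg} gives both bounds with the minimum replaced by $1$.

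In case (i), $F$ has a primitive $G$ that vanishes at the endpoints of $J$ and satisfies $\|G\|_{L^2}\le\ell\|F\|_{L^2}$. By \eqref{Phi},
\[
\int_Je^{i\Phi}aF\,dy=-\int_Je^{i\Phi}(i\lambda\Omega a+\partial_ya)\,G\,dy .
\]
Since $|J|^{-1}\le\beta$, the new amplitude is $O(\beta h^{1/2})$ in the sense of Lemma \ref{nondeg}. This proves (i).

In case (ii) we may assume that $r=\beta\ell$ is large. Divide $J$ into dyadic intervals $J'$ of length $\ell'\approx\ell r^{-1/2}$. Then $\beta\ell'\approx r^{1/2}$ and $\ell'/|J|\lesssim r^{-1/2}$. For $y\in J'$ put $\Omega_0(x,y)=\Omega(x,y_{J'})$, where $y_{J'}$ is the center of $J'$.

Choose a Lipschitz function $0\le\chi\le1$ that vanishes at the endpoints of each $J'$ and equals $1$ outside a fraction $r^{-1/4}$ of each $J'$, with $|\chi'|\lesssim\beta r^{-1/4}$. Split
\[
aF=a(1-\chi)F+a\Big(1-\frac\Omega{\Omega_0}\Big)\chi F+a\,\frac\Omega{\Omega_0}\,\chi F .
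\]
We apply Lemma \ref{nondeg} to each term.

For the first term, $\|(1-\chi)F\|_{L^2}\le r^{-1/8}\|F\|_{L^2}$, because $F$ is constant on each $J'$.

For the second term, \eqref{Omega} and $\partial_x\Omega=H$ give
\[
|\Omega-\Omega_0|+|I||\partial_x(\Omega-\Omega_0)|\lesssim h|I|\,r^{-1/(2d)} .
\]
By regularity $|\Omega_0|\gtrsim h|I|$, so this term gains the factor $r^{-1/(2d)}$.

For the third term, integrate by parts on each $J'$. The functions $F$ and $\Omega_0$ do not depend on $y$ there, and $\chi$ removes the boundary terms. Hence
\[
\int_Je^{i\Phi}a\,\frac{\Omega}{\Omega_0}\,\chi F\,dy
=i\int_Je^{i\Phi}\,\frac{\partial_y(a\chi)}{\lambda\Omega_0}\,F\,dy .
\]
The last amplitude is $O(h^{1/2}r^{-1/4})$ in the sense of Lemma \ref{nondeg}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
By Lemma \ref{pack} and \eqref{embed}, summed over dyadic values of $s$,
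\begin{equation}\label{carl}
\sum_W\min(\Lambda_W,\Lambda_W^{-1})^{\epsilon}\,|J_W|\,\langle|f|\rangle_{J_W}^2\lesssim_\epsilon\|f\|_{L^2}^2
\qquad(\epsilon>0).
\end{equation}
By Remark \ref{sym}, the same holds for $g$ and the intervals $I_W$.

\medskip
\noindent\textbf{Case (i)} $\Lambda_W<1$. By \eqref{amp2},
\[
|\langle T_Wf,g\rangle|\le\lambda^{-1/2}\Lambda_W^\sigma\,|J_W|^{1/2}\langle|f|\rangle_{J_W}\,|I_W|^{1/2}\langle|g|\rangle_{I_W}.
\]
These terms are summed by Cauchy--Schwarz and \eqref{carl}.

\medskip
\noindent\textbf{Case (ii)} $\Lambda_W\ge1$. We write $f1_{J_W}=\sum_\nu f_{W,\nu}$, with weights $\epsilon_{W,\nu}$ such that
\begin{equation}\label{one}
\|T_Wf_{W,\nu}\|_{L^2}\lesssim\lambda^{-1/2}\epsilon_{W,\nu}\|f_{W,\nu}\|_{L^2},\qquad
\sum_\nu\epsilon_{W,\nu}^{1/2}\lesssim1 .
\end{equation}
If $W$ is not regular, take the single term $f1_{J_W}$ with weight $1$.

If $W$ is regular, let $\gamma=\gamma_W$ and $F_\gamma=e^{i\psi_\gamma}f$. Let $\Delta_k$ be the dyadic martingale difference that has mean zero on intervals of length $2^{-k}$ and is constant on their halves. Take
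\begin{align*}
f_{W,*}&=e^{-i\psi_\gamma}\langle F_\gamma\rangle_{J_W}1_{J_W},&
\epsilon_{W,*}&=\Lambda_W^{-\delta},\\
f_{W,k}&=e^{-i\psi_\gamma}(\Delta_kF_\gamma)1_{J_W},&
\epsilon_{W,k}&=\min(2^{-k}\beta_W,2^k/\beta_W)^\delta,
\end{align*}
for all $k$ with $2^{-k}\le|J_W|$. In both cases \eqref{one} follows from Lemmas \ref{nondeg} and \ref{highlow}.

Put $A_W(f)=\sum_\nu\epsilon_{W,\nu}^{1/2}\|f_{W,\nu}\|_{L^2}$. We claim that
\begin{equation}\label{bessel}
\sum_WA_W(f)^2\lesssim\sum_W\sum_\nu\epsilon_{W,\nu}^{1/2}\|f_{W,\nu}\|_{L^2}^2\lesssim\|f\|_{L^2}^2 .
\end{equation}
The first inequality is Cauchy--Schwarz. In the second, the irregular rectangles are controlled by Lemma \ref{overlap}(iii), and the terms $\nu=*$ by \eqref{carl}. By Lemma \ref{overlap}(ii), the remaining terms contribute at most
\[
\sum_{\gamma\in\Gamma_1}\sum_k\int|\Delta_kF_\gamma(y)|^2
\sum_{W:\ \gamma_W=\gamma,\ y\in J_W}\epsilon_{W,k}^{1/2}\,dy
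\lesssim\sum_{\gamma\in\Gamma_1}\|F_\gamma\|_{L^2}^2\lesssim\|f\|_{L^2}^2 .
\]
This proves \eqref{bessel}.

By Remark \ref{sym}, the same construction applies to $T_W^*$ and $g$. It gives pieces $g_{W,\nu'}$, weights $\epsilon'_{W,\nu'}$ and quantities $A'_W(g)$ satisfying the analogues of \eqref{one} and \eqref{bessel}. The geometric mean of the two one-sided estimates is
\[
|\langle T_Wf_{W,\nu},g_{W,\nu'}\rangle|\lesssim\lambda^{-1/2}
(\epsilon_{W,\nu}\epsilon'_{W,\nu'})^{1/2}\|f_{W,\nu}\|_{L^2}\|g_{W,\nu'}\|_{L^2}.
\]
Therefore $|\langle T_Wf,g\rangle|\lesssim\lambda^{-1/2}A_W(f)A'_W(g)$. Cauchy--Schwarz and \eqref{bessel} finish the proof.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{sharp} and \ref{uniform}}

\begin{proof}[Proof of Theorem \ref{uniform}]
Take $a_W=|H|^z\varphi$ on $W$. We have $|H|\approx h_W$ on $W$. By \eqref{markov}, conditions \eqref{amp1} and \eqref{amp2} hold with $\sigma=\frac12$ after division by $C(1+|z|)^2\|\varphi\|_{C^2}$. The kernel is bounded and vanishes where $H=0$, so $\langle W_zf,g\rangle=\sum_W\langle T_Wf,g\rangle$. Now apply Theorem \ref{uncond}.
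\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Malgrange preparation theorem \cite[Theorem 7.5.5]{HoB} states that if $H(0,\cdot)$ vanishes to finite order $m$ at $0$, then near the origin $H=UP$. Here $U$ is smooth and nonvanishing, and $P$ is a monic polynomial of degree $m$ in $y$ with smooth coefficients. The factors can be taken real when $H$ is real.

Applying this in each variable gives $H=UP=\wU\wP$ on some square $[-3r,3r]^2$. Map this square affinely onto $Q^*$. The phase then belongs to some $\cF(d,M)$, and Theorem \ref{uniform} applies to cut-offs supported in $[-r,r]^2$.
\end{proof}

\begin{remark}
The same proof applies if $H=x^ay^bH_1$, where $H_1$ satisfies the hypothesis of Theorem \ref{main}. This includes every nonzero real-analytic Hessian, so the theorem of \cite{PS98} is recovered. Theorem \ref{schatten} applies to all these phases on small squares.
\end{remark}

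\begin{proof}[Proof of Theorem \ref{sharp}]
Constants in this proof may depend on the phase and the cut-off.

For the upper bound, cover the support of $\varphi$ by $O(\lambda^\epsilon)$ squares of side $\lambda^{-\epsilon/2}$. On each square, a Taylor polynomial of degree $O(1/\epsilon)$ approximates $S$ to within $O(\lambda^{-2})$ in $C^2$. Replacing $S$ by this polynomial changes the kernel of $W_{1/2}$ by $O(\lambda^{-1})$. Estimate \eqref{damp} is invariant under dilations, so Theorem \ref{uniform} with $U=\wU=1$ bounds each piece by $O_\epsilon(\lambda^{-1/2})$. Summing gives the first assertion.

For the converse, we may assume by symmetry that $H_0(\cdot,0)$ is flat, where $H_0$ is the Hessian of $S_0$. Subtract the flat function $y\int_0^xH_0(u,0)\,du$ from $S_0$. We may then assume $H_0(x,0)\equiv0$, so that $|H_0|\lesssim|y|$.

Take $\chi\in C_c^\infty((1,2))$ equal to $1$ on $[\frac54,\frac74]$. For numbers $\nu_k\ge4^k$ to be chosen, put
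\[
S(x,y)=S_0(x,y)+G(x)y,\qquad
G(x)=\sum_{k\ge1}\nu_k^{-k}\chi(2^kx)\sin(\nu_kx).
\]
The terms have disjoint supports, and the $j$th derivative of the $k$th term is $O_j(\nu_k^{j-k})$. Thus $G$ is smooth and flat at $0$.

Let $A_k=\nu_k^{-k}$ and
\[
E_k=\big\{x:\ 2^kx\in[\tfrac54,\tfrac74],\ |\cos\nu_kx|\ge\tfrac12\big\}.
\]
For large $k$ we have $|E_k|\gtrsim2^{-k}$. On $E_k\times[0,A_k]$ we have $|H|\gtrsim\nu_kA_k$ and
\[
S(x,y)-S(x,0)-S(0,y)+S(0,0)=O(A_k^2).
\]
Take $\lambda_k=cA_k^{-2}$ with $c$ small and fixed, and test $W_{1/2}$ on
\[
f=e^{-i\lambda_kS(0,y)}1_{[0,A_k]},\qquad g=e^{i\lambda_kS(x,0)}1_{E_k}.
\]
Since $\varphi(0,0)\ne0$, there is no cancellation for large $k$, and
\[
\lambda_k\|W_{1/2}\|^2\gtrsim\lambda_k\cdot\nu_kA_k\cdot|E_k|A_k\gtrsim2^{-k}\nu_k .
\]
Because $\Theta$ grows more slowly than any power, we can choose $\nu_k$ so large that $2^{-k}\nu_k\ge k\,\Theta(c\nu_k^{2k})^2$. This completes the proof.
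\end{proof}

\section{Proof of Theorem \ref{schatten}}

The case $H\equiv0$ on $Q$ is trivial. Otherwise the zero set of $H$ has measure zero, by Lemma \ref{poly}(ii). Let $T_W^0$ have kernel $e^{i\lambda S}1_W$. Then $T_\lambda=\sum_WT^0_W$ in $\fS^2$, and
\begin{equation}\label{HS}
\Big\|\sum_Wc_WT_W^0\Big\|_{\fS^2}^2=\sum_W|c_W|^2|W| .
\end{equation}
We use complex interpolation of Schatten classes; see \cite{Si}.

\medskip
\noindent\textbf{Upper bound.} If $\lambda\|H\|_Q\le1$, then $\mu_\lambda\equiv1$ and \eqref{HS} suffices. So assume $\lambda\|H\|_Q>1$, and put $\mu_W=\inf_W\mu_\lambda$. With $\sigma=1/(4d+4)$, we claim that
\begin{equation}\label{muW}
\mu_W\gtrsim(\lambda h_W)^{-1}\ \text{ if }\Lambda_W\ge1,\qquad
\mu_W\gtrsim|W|\Lambda_W^{-2\sigma}\ \text{ if }\Lambda_W<1 .
\end{equation}
When $\Lambda_W\gtrsim1$, this follows by considering subrectangles of $W$.

When $\Lambda_W$ is small, choose a rectangle $R$ with $W\subset R\subset Q$ and sides $\min(1,K|I_W|)$ and $\min(1,K|J_W|)$. By \eqref{remez},
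\[
\lambda|R|\|H\|_R\lesssim K^{2d+2}\Lambda_W .
\]
For $K=c\Lambda_W^{-2\sigma}$ with $c$ small, the left side is at most $1$. In particular $R\neq Q$, so $|R|\ge K|W|$. This proves \eqref{muW}.

By \eqref{muW} and Theorem \ref{uncond}, the map
\[
(c_W)\longmapsto\sum_Wc_W\,\mu_W^{-1/2}T_W^0
\]
is bounded from $\ell^\infty$ into the bounded operators on $L^2$. By \eqref{HS}, it is bounded from $\ell^2$, with weights $|W|/\mu_W$, into $\fS^2$. Interpolate, and take $c_W=\mu_W^{1/2}$. This gives
\[
\|T_\lambda\|_{\fS^p}\lesssim\Big(\sum_W|W|\,\mu_W^{p/2-1}\Big)^{1/p}
\le\Big(\int_Q\mu_\lambda^{p/2-1}\Big)^{1/p}.
\]

\medskip
\noindent\textbf{Lower bound.} Put $m_W=\min(|W|,(\lambda h_W)^{-1})$, and divide $W$ into $O(|W|/m_W)$ rectangles $R$ of area $\approx m_W$. Consider the kernel on one such $R$, with corner $(x_0,y_0)$. Up to unimodular factors depending on one variable, it equals
\[
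k(x,y)=\exp\Big(i\lambda\int_{x_0}^x\!\int_{y_0}^yH\Big).
\]
After $R$ is rescaled to the unit square, $k$, $k_x$, $k_y$ and $k_{xy}$ are $O(1)$. By the fundamental theorem of calculus, $k$ is then a superposition of indicators of subrectangles, of total weight $O(1)$. Hence this piece has trace norm $O(|R|^{1/2})$, and
\[
\|T_W^0\|_{\fS^1}\lesssim|W|\,m_W^{-1/2}.
\]
Interpolating with \eqref{HS} gives
\[
\Big\|\sum_Wc_W\,m_W^{-1/2}T_W^0\Big\|_{\fS^{p'}}\lesssim\Big(\sum_W|c_W|^{p'}|W|/m_W\Big)^{1/p'}.
\]
For a finite subfamily of $\cW$, let
\[
B=\sum m_W^{p/2-1}T_W^0,\qquad X=\sum|W|\,m_W^{p/2-1}.
\]
Then $\|B\|_{\fS^{p'}}\lesssim X^{1/p'}$ and $\operatorname{tr}(B^*T_\lambda)=X$. So $X^{1/p}\lesssim\|T_\lambda\|_{\fS^p}$. Writing $m=\sum_Wm_W1_W$ and exhausting $\cW$, we obtain
\begin{equation}\label{lower}
\Big(\int_Qm^{p/2-1}\Big)^{1/p}\lesssim\|T_\lambda\|_{\fS^p}.
\end{equation}

It remains to replace $m$ by $\mu_\lambda$. Let $R=I\times J\subset Q$ satisfy $\lambda|R|\|H\|_R\le1$. On each horizontal or vertical line, Lemma \ref{scales}(iv) involves only $O(1)$ roots. Hence $\rho_1\gtrsim|I|$ and $\rho_2\gtrsim|J|$ on at least half of $R$. On this set $m\gtrsim|R|$.

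Let $\mathcal M$ be the strong maximal operator, and put $s=p/2-1$. We have shown that
\[
\mu_\lambda^{s/2}\le2C^{s/2}\mathcal M(m^{s/2}).
\]
Since $\mathcal M$ is bounded on $L^2$, it follows that $\int_Q\mu_\lambda^s\lesssim C^s\int_Qm^s$. Together with \eqref{lower}, this proves Theorem \ref{schatten}. \qed

\end{document}
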